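\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\HH}{{\cal H}}
\newcommand{\FF}{{\cal F}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the gap of half-integer Heisenberg chains\\
with arbitrarily slow decay of the exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Lieb-Schultz-Mattis theorem needs {\it no rate of decay}
when the exchange is regular. The gap of the half-integer Heisenberg ring
closes for every {\it convex} exchange tending to zero, and for every
{\it alternating} exchange whose modulus decreases to zero. This covers
both families $(\pm1)^{r-1}/r^\alpha$ for all $\alpha>0$, including the
nonsummable range. For completely monotone exchange, acting along both
arcs of the ring, the gap is at most a constant times the {\it mean}
exchange.
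\end{abstract}

\maketitle

Little can be proved about the spectrum of a quantum antiferromagnet
without solving it. A notable exception is the theorem of Lieb, Schultz
and Mattis (LSM) \cite{lsm}: a slow twist of the ground state of the
$S=1/2$ Heisenberg ring is an orthogonal state, whose excitation energy
vanishes as the ring grows. Affleck and Lieb \cite{al} extended it to all
{\it half-integer} spins, in agreement with Haldane's conjecture
\cite{h83}, and introduced a local form of the twist (see also
\cite{tasaki}). Higher dimensions were reached by flux insertion
\cite{flux}.

For a {\it long-range} exchange $J(r)$, Parreira, Bolina and Perez
\cite{pbp95} treated rapidly decaying couplings. Hakobyan \cite{hak}
proved the theorem for $r^2J(r)\to0$ and raised the question of slower
decay. Later work has generalized the symmetries and the form of the
interaction \cite{ma,lyzz,zl,lms}, but, to our knowledge, it still needs
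$\alpha>2$ for the exchange $1/r^\alpha$ \cite{note_ma}. Zhou and Li
\cite{zl} suggested that a unique gapped ground state may appear for
$\alpha<2$, although their data on rings showed none. For alternating
exchange with $\alpha\le1$, spin-wave theory predicts a gap closing more
slowly than $1/L$ on a ring of $L$ sites \cite{yjy}.

In this letter we remove the condition on the rate of decay for convex and
for alternating couplings. Neither summability nor a rescaling of the
Hamiltonian with its length is assumed. We then bound the gap explicitly
for completely monotone couplings. The estimate of \cite{hak} replaces the
spin correlations in the energy of the twist by a constant. We keep them,
and prove that either a gap or reflection positivity makes their
contribution small.

Consider half-integer spins $S$ on a ring of even length $L=2n$, with
\begin{equation}\label{H}
\HH_L={\sum_r}' J(r)\HH^r,\qquad
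\HH^r=\sum_{x=1}^{L}\vec S_x\cdot\vec S_{x+r}.
\end{equation}
The primed sum runs over $1\le r\le n$, and the term $r=n$ has weight $0$
or $1/2$. The first choice is that of \cite{hak}, and the second couples
every pair once. Both are allowed below.

The {\it gap} $\Delta_L$ is the difference between the two lowest
eigenvalues, counted with multiplicity. The {\it spin gap} $\Delta^t_L$ is
the lowest energy with nonzero total spin, measured from the ground state
energy $E_0$. Thus $\Delta_L\le\Delta_L^t$. If $\Delta_L^t>0$, all ground
states are singlets. We then choose one, $\Omega$, which is an eigenvector
of the translation $T$, and write $\av{\cdot}$ for its expectation values.
Set
\[
C(r)=\av{S^z_0S^z_r},\qquad \sigma(q)=\sum_{r=0}^{L-1}C(r)\cos qr ,
\]
where the momentum $q$ is a multiple of $\delta=2\pi/L$. With
$s=S(S+1)/3$, we have $|C(r)|\le s$ and
\begin{equation}\label{sumrule}
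\sigma\ge0,\qquad \sigma(0)=0,\qquad \frac1L\sum_q\sigma(q)=s .
\end{equation}

For a function $u$ on the ring define $X_u=\sum_xu_xS^z_x$ and
\begin{align*}
\FF(u)&=-{\sum_r}'J(r)C(r)W_u(r),\\
W_u(r)&=\sum_x|u_{x+r}-u_x|^2 .
\end{align*}
In a singlet, $\av{S^i_xS^j_y}=\delta^{ij}C(x-y)$. Hence, for real $f$,
\begin{equation}\label{twist}
\av{e^{-iX_f}\HH_Le^{iX_f}}-E_0=\FF(e^{if}).
\end{equation}
Expand this to second order in $f$. Since $X_u\Omega$ is a triplet, we get
the single-mode inequality \cite{feynman}
\begin{equation}\label{sma}
\Delta^t_L\av{X_u^2}\le\av{X_u(\HH_L-E_0)X_u}=\FF(u)
\end{equation}
for real $u$. With $F(q)=\FF(e^{iqx})/L$, it follows that
\begin{equation}\label{two}
\Delta^t_L\,\sigma(q)\le F(q),\qquad \Delta_L\le LF(\delta).
\end{equation}
The first inequality is the sum of (\ref{sma}) for $\cos qx$ and
$\sin qx$. The second is that of LSM. Indeed, for $f_x=\delta x$,
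$1\le x\le L$, the states $\Omega$ and $e^{iX_f}\Omega$ have opposite
eigenvalues of $T$, because $e^{2\pi iS^z_x}=-1$ and
$S^z_{\rm tot}\Omega=0$.

We begin with couplings of the form $J=J_1+J_2$, where
\begin{equation}\label{class}
\begin{gathered}
J_1(r)\to0,\qquad \sum_{r\ge2}r|\nabla^2J_1(r)|<\infty,\\
\sum_{r\ge1}r^2J_2(r)^2<\infty,
\end{gathered}
\end{equation}
and $\nabla^2J(r)=J(r+1)-2J(r)+J(r-1)$. Any {\it convex} $J_1$ tending to
zero is admissible, since the first sum then equals $2J_1(1)-J_1(2)$.

Such a $J_1$ is a superposition of triangles \cite{note_tri}:
\[
J_1=\sum_{R\ge2}b_R\tau_R,\qquad \tau_R(r)=\max(1-r/R,0),
\]
with $b_R=R\nabla^2J_1(R)$. In fact, both sides have the same second
differences and tend to zero. By moving finitely many terms into $J_2$, we
can make $\epsilon=\sum_R|b_R|$ {\it as small as we wish}. The number
$\eta=|J_1(n)|$ tends to zero, and for large $n$ it is not changed by this
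operation.

If $r\le n<R$, then $\tau_R(r)=(n/R)\tau_n(r)+1-n/R$. So, for $r\le n$,
\[
J_1(r)=\sum_{R=2}^n\tilde b_R\tau_R(r)+\tilde b_\infty,\qquad
\tilde b_\infty=J_1(n),
\]
where the sum of all $|\tilde b_R|$, including $R=\infty$, is at most
$\epsilon$. Let $\FF^R$ be the form $\FF$ with $J$ replaced by $\tau_R$ and
$C$ unchanged. Let $\FF^\infty$ correspond to $J=1$, with weight $1/2$ at
$r=n$. Since $\sigma(0)=0$, we have $\FF^\infty(u)=\av{X_u^\dagger X_u}$.
Now $\FF=\FF_1+\FF_2$, where $\FF_1=\sum_R\tilde b_R\FF^R$ and
\begin{equation}\label{F2}
|\FF_2(u)|\le\sum_{r=1}^n|J_2(r)C(r)|W_u(r)+\frac{\eta s}2W_u(n).
\end{equation}

Suppose that $\Delta^t_L\ge\Delta>0$ along a sequence of lengths. Until
the end of this argument $L$ is a large member of that sequence. Fix a
splitting with $\epsilon\le\Delta/4$.

First we bound $\bar\sigma=\max_q\sigma(q)$. For $R\le n$,
\begin{align*}
\FF^R(e^{iqx})/L&=\sigma_R(q)-\sigma_R(0),\\
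\sigma_R(q)&=\sum_{|r|<R}\tau_R(|r|)C(r)\cos qr .
\end{align*}
Here $\sigma_R$ is an average of $\sigma$ with the nonnegative Fej\'er
kernel, so $0\le\sigma_R\le\bar\sigma$. Also
$\FF^\infty(e^{iqx})/L=\sigma(q)$. Parseval's identity and
(\ref{sumrule}) give $\sum_rC(r)^2\le s\bar\sigma$. Therefore (\ref{two})
and (\ref{F2}) yield
\[
\Delta\bar\sigma\le\epsilon\bar\sigma
+4\|J_2\|(s\bar\sigma)^{1/2}+2\eta s ,
\]
where $\|\cdot\|$ is the $\ell^2$ norm. Hence $\bar\sigma$ is bounded, and
\begin{equation}\label{c1}
\sum_{r=0}^{L-1}C(r)^2\le c_1^2
\end{equation}
with $c_1$ independent of $L$.

Next we bound the fluctuations of the spin of a block. Let $\chi_k$ be the
indicator of $k\le n$ consecutive sites, and set
\[
m(k)=\av{X_{\chi_k}^2},\qquad M=\max_{1\le k\le n}\frac{m(k)}{1+\eta k}.
\]
We have $m(0)=0$, $\nabla^2m=2C$, and $W_{\chi_k}(r)=2\min(r,k)$ for
$r\le n$. Put $w(r)=\tau_R(r)\min(r,k)$. Summation by parts gives
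\[
\FF^R(\chi_k)=-\sum_{r=1}^{R}m(r)\nabla^2w(r),\qquad R\le n.
\]
The function $w$ is concave on $[0,R]$ and linear between $k$ and $R$. So
the coefficients $-\nabla^2w(r)$ with $r<R$ are nonnegative and vanish for
$r>k$. Their sum is $w(1)+w(R-1)\le2$. The last coefficient has modulus
$w(R-1)\le\min(1,k/R)$ and the opposite sign. Thus
$|\FF^R(\chi_k)|\le2M(1+\eta k)$. This is also true for
$\FF^\infty(\chi_k)=m(k)$, so that
\begin{equation}\label{F1}
|\FF_1(\chi_k)|\le2\epsilon M(1+\eta k).
\end{equation}
By (\ref{F2}) and (\ref{c1}), $|\FF_2(\chi_k)|\le2c_1\|rJ_2\|+\eta sk$.
Insert both bounds in (\ref{sma}), divide by $1+\eta k$ and maximize over
$k$:
\[
\Delta M\le2\epsilon M+2c_1\|rJ_2\|+s .
\]
The long-range part is again absorbed by the left-hand side, and $M\le c_2$
with $c_2$ independent of $L$.

Now we show that slowly varying functions cost little energy. Let $u$ be a
fixed function of finite support on the integers, whose increments
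$v_x=u_{x+1}-u_x$ obey
\begin{equation}\label{slow}
\sum_x|v_x|\le2\pi,\qquad |v_x|\le2\pi/\ell .
\end{equation}
Put $\rho_k={\rm Re}\sum_x\bar v_xv_{x+k}$. For large $L$ and $r\le n$,
\[
W_u(r)=\sum_{|k|<r}(r-|k|)\rho_k=-\sum_{k\ge1}\rho_kW_{\chi_k}(r),
\]
because $\sum_k\rho_k=|\sum_xv_x|^2=0$. The last sum is finite, and
$\sum_{k\ge1}|\rho_k|\le2\pi^2$. Hence (\ref{F1}) bounds $\FF_1(u)$.
Moreover, $W_u(r)\le4\pi^2\min(r,r^2/\ell)$, and $W_u(n)$ stays bounded.
Using (\ref{F2}), (\ref{c1}) and $\eta\to0$, we obtain
\[
\limsup_{L\to\infty}\FF(u)\le
4\pi^2\big(\epsilon c_2+c_1\|rJ_2\min(1,r/\ell)\|\big).
\]
The bounds $c_1,c_2$ are properties of the ground states, so we may keep
them and change the splitting. Taking first $\epsilon$ small and then
$\ell$ large, we find
\begin{equation}\label{small}
\limsup_{L\to\infty}\FF(u)\le\varepsilon_\ell,\qquad
\lim_{\ell\to\infty}\varepsilon_\ell=0,
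\end{equation}
where $\varepsilon_\ell$ is the same for all $u$ obeying (\ref{slow}).

It remains to use the half-integer spin. Take the local twists
\cite{al,tasaki}
\[
U_j=\exp\Big(\frac{2\pi i}{\ell}\sum_{k=1}^{\ell}kS^z_{j+k}\Big).
\]
Let $\theta_x$ equal $0$ for $x\le0$, $x/\ell$ for $0\le x\le\ell$, and $1$
for $x\ge\ell$. For fixed $r\ge1$ put $\phi_x=\theta_x-\theta_{x-r}$. Then
\cite{note_agl}
\[
U_r^\dagger U_0=e^{2\pi iX_\phi}\prod_{x=\ell+1}^{\ell+r}e^{-2\pi iS^z_x}
=(-1)^re^{2\pi iX_\phi}.
\]
The function $\pi\phi$ obeys (\ref{slow}). From $\cos y\ge1-y^2/2$,
(\ref{sma}) and (\ref{small}) we get
\begin{equation}\label{order}
\liminf_{L\to\infty}\,(-1)^r{\rm Re}\av{U_r^\dagger U_0}
\ge1-2\varepsilon_\ell/\Delta
\end{equation}
for {\it every} $r$. For large $\ell$ this is long-range order of period
two.

Translation invariance gives
\[
4|\av{U_0}|^2=|\av{U_0+U_1}|^2\le2+2{\rm Re}\av{U_1^\dagger U_0},
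\]
so that $\limsup_L|\av{U_0}|^2\le\varepsilon_\ell/\Delta$. Write
$U_0=e^{iX_f}$. The function $u=e^{if}-1$ also obeys (\ref{slow}). By
(\ref{twist}) and the variational principle,
\[
\Delta_L\big(1-|\av{U_0}|^2\big)\le\FF(u).
\]
Letting $L\to\infty$ and then $\ell\to\infty$, we see that $\Delta_L\to0$
along our sequence. Since $\Delta_L\le\Delta^t_L$, there is no sequence of
lengths along which $\Delta_L$ stays above a positive number.

The unfrustrated case is simpler. Let $(-1)^{r-1}J(r)\ge0$, with $|J(r)|$
nonincreasing and tending to zero. Suppose that $\Delta_L\ge\Delta>0$ along
a sequence. After a rotation of the odd spins by $\pi$ about the $z$-axis,
all off-diagonal elements of $\HH_L$ in the $S^z$ basis are nonpositive.
The unique ground state then has nonnegative amplitudes \cite{lm}. It
follows that $(-1)^rC(r)\ge0$, and so $\sigma(\pi)=\sum_r|C(r)|$. For any
$R$, (\ref{two}) gives
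\[
\Delta\sigma(\pi)\le4s\sum_{r\le R}|J(r)|+4|J(R)|\sigma(\pi).
\]
Choosing $R$ large, we see that $\sigma(\pi)$ is bounded. So is the energy
per site, $E_0/L=3\sum'_rJ(r)C(r)$. But the N\'eel state has energy
$-S^2\sum_r'|J(r)|$ per site. Thus $J$ is summable, and monotonicity forces
$rJ(r)\to0$. Finally,
\[
\Delta_L\le LF(\delta)\le
\frac{4\pi^2\sigma(\pi)}{L}\max_{r\le n}r^2|J(r)|\to0,
\]
which is a contradiction.

We have proved the first result:

{\it Let the exchange of the half-integer spin chain (\ref{H}) either
{\sf i)} satisfy (\ref{class}), as every convex exchange tending to zero
does, or {\sf ii)} obey $(-1)^{r-1}J(r)\ge0$, with modulus decreasing to
zero. Then $\Delta_L\to0$ as $L\to\infty$ through even values. In case
{\sf i)}, if the spin gap stays open along a sequence of lengths, the
translation invariant ground states have the period-two long-range order
(\ref{order}).}

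The theorem of \cite{hak} for $r^2J(r)\to0$ is contained in {\sf i)}, with
$J_1=0$. Further examples, all with arbitrary $\alpha>0$, are
\begin{align*}
&{\sf a)}\ 1/r^\alpha; &&{\sf b)}\ (-1)^{r-1}/r^\alpha;\\
&{\sf c)}\ 1/\log\log(r+2); &&{\sf d)}\ \cos(\log r)/r^\alpha .
\end{align*}
To {\sf a)}, {\sf c)} and {\sf d)} one may add any coupling of order
$r^{-\alpha'}$, $\alpha'>3/2$, with arbitrary signs. In particular, neither
of the two models studied in \cite{zl} has a unique gapped ground state on
rings, for any $\alpha>0$.

In the family {\sf b)} the threshold $\alpha>0$ is {\it exact}. For
$\alpha=0$ and $L$ divisible by four, $\HH_L$ is the product
$\vec S_{\rm even}\cdot\vec S_{\rm odd}$ of the two sublattice spins
\cite{lm}, plus ferromagnetic terms inside each sublattice which commute
with it. Its unique ground state is the singlet formed from two maximal
sublattice spins, and $\Delta_L=1$.

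The proof above gives no explicit rate. We now obtain one for
{\it completely monotone} couplings, i.e., for
\begin{equation}\label{cm}
J(r)=\int_{[0,1]}\lambda^{r-1}d\mu(\lambda)
\end{equation}
with a finite positive measure $\mu$. Here we close the ring by letting the
spins interact along {\it both} arcs:
\begin{equation}\label{Ht}
\tilde\HH_L=\sum_{r=1}^{L-1}J(r)\HH^r,\qquad
\bar J_L=\frac1L\sum_{r=1}^{L-1}J(r).
\end{equation}
Equations (\ref{sumrule})--(\ref{two}) hold for $\tilde\HH_L$ as well, with
the sum over $r$ changed accordingly. The length is now fixed, and $\mu$
may depend on it. By continuity of the eigenvalues, we may assume that
$\mu$ is nonzero and vanishes near $\lambda=1$.

The coupling of a pair is $K(r)=J(r)+J(L-r)$. Define
$K(0)=-2\sum_{r=1}^{L-1}(-1)^rJ(r)\le2J(1)$, and put $a=1-\lambda$. Summing
geometric series, we find that $\sum_{r=0}^{L-1}K(r)\cos pr$ equals, at the
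momenta of the ring,
\begin{equation}\label{g}
g(p)=\int\frac{4a(1-\lambda^L)\cos^2(p/2)}
{(1+\lambda)\,[a^2+4\lambda\sin^2(p/2)]}\,d\mu .
\end{equation}
We use this formula for all real $p$. The function $g$ is even and
decreases on $[0,\pi]$ to $g(\pi)=0$. Also $g(0)=4\sum_{r\ \rm odd}J(r)$
lies between $2L\bar J_L$ and $4L\bar J_L$. In these terms,
\begin{equation}\label{Fg}
F(q)=\frac1{2L}\sum_p\sigma(p)\,[g(p+q)+g(p-q)-2g(p)].
\end{equation}

The a priori information comes from reflection positivity \cite{dls,fils},
which was applied to N\'eel order in long-range chains in \cite{pbp97}. We
give the argument in the ground state form of \cite{kls}. For a real field
$h$, let $E(h)$ be the lowest eigenvalue of
\[
\HH(h)=\frac12\sum_{x,y}K(x-y)
(\vec S_x-h_x\vec e_z)\cdot(\vec S_y-h_y\vec e_z).
\]
Note that $\HH(0)$ differs from $\tilde\HH_L$ by a constant. We claim that
\begin{equation}\label{GD}
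E(h)\ge E(0).
\end{equation}

Divide the ring into the sites $x=1,\dots,n$ and their mirror images $1-x$.
The couplings between the halves,
\[
K(x+y-1)=\int(\lambda^{x-1}\lambda^{y-1}+\lambda^{n-x}\lambda^{n-y})\,d\mu,
\]
form a positive semidefinite matrix, which we write as
$\sum_i\zeta_i(x)\zeta_i(y)$ with real $\zeta_i$. Rotate the mirror spins
by $\pi$ about the $y$-axis. This replaces $\vec S$ by minus its complex
conjugate. With $h'_x=-h_{1-x}$, the Hamiltonian becomes
\[
A(h)\otimes1+1\otimes\overline{A(h')}
-\sum_\nu P_\nu(h)\otimes\overline{P_\nu(h')} .
\]
Here $A(h)$ is the part of $\HH(h)$ inside the first half, and the
$P_\nu(h)$ are the components of the Hermitian vectors
$\sum_x\zeta_i(x)(\vec S_x-h_x\vec e_z)$.

Regard a normalized ground state as a square matrix $\psi$, and set
$\psi_1=(\psi\psi^\dagger)^{1/2}$, $\psi_2=(\psi^\dagger\psi)^{1/2}$. Then
$\psi=\psi_1^{1/2}V\psi_2^{1/2}$ with $V$ unitary. For Hermitian $P,Q$, the
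expectation value of $P\otimes\overline Q$ is $\tr(\psi^\dagger P\psi Q)$,
and the Schwarz inequality gives
\[
2\tr(\psi^\dagger P\psi Q)\le\tr(\psi_1P\psi_1P)+\tr(\psi_2Q\psi_2Q).
\]
The terms inside the two halves contribute $\tr(\psi_1^2A(h))$ and
$\tr(\psi_2^2A(h'))$. Using $\psi_1,\psi_2$ as trial states, we get
$2E(h)\ge E(h^{(1)})+E(h^{(2)})$. The fields $h^{(1)},h^{(2)}$ arise by
keeping $(-1)^xh_x$ on one half and reflecting it onto the other.

Now let $(-1)^xh_x$ take values in a given finite set. Among the minimizers
of $E$, choose one for which $(-1)^xh_x$ jumps across the fewest bonds. If
there is a jump, reflect through that bond. Both new fields are minimizers,
and one of them has fewer jumps, which is impossible. So the minimizer is
purely staggered. For such a field $\HH(h)=\HH(0)$, because $g(\pi)=0$.
This proves (\ref{GD}).

We use (\ref{GD}) twice. First take $h_x=1/L$ and an eigenstate with
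$S^z_{\rm tot}=1$. This gives
\begin{equation}\label{lower}
\Delta^t_L\ge g(0)/(2L)\ge\bar J_L ,
\end{equation}
so the ground states are singlets. Then take $h=2t\sigma(q)u$ and the trial
state $(1+tX_u)\Omega$, for $u=\cos qx$ and $u=\sin qx$. The terms of order
$t^2$ add up to $L(F-4g\sigma^2+2g\sigma^2)$. We obtain the infrared bound
\begin{equation}\label{IR}
2g(q)\sigma(q)^2\le F(q).
\end{equation}
Its left-hand side is {\it quadratic} in $\sigma$, whereas (\ref{Fg}) is
{\it linear}. This allows us to close the estimate.

Let $L\ge8$. Below, $\lesssim$ and $\asymp$ denote bounds up to absolute
constants. Introduce
\[
G(p)=\int\frac{d\mu}{a+p},\qquad
\gamma_j(p)=\int\frac{a(1-\lambda^L)}{(a+p)^j}\,d\mu .
\]
The function $pG(p)$ increases, $\gamma_2\le G$, and
$\delta G(\delta)\asymp\bar J_L$. On $[0,\pi]$ the square bracket in
(\ref{g}) is $\asymp(a+p)^2$, and its first two derivatives are $O(p)$ and
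$O(1)$. Hence
\[
g\asymp\cos^2(p/2)\,\gamma_2,\qquad |g''|\lesssim\gamma_4 .
\]
For $p\ge\delta$ we have $a\lambda^L\le1/L\le p$, and therefore
$G\le\gamma_2+2p|G'|$. Together with $p\gamma_4\le|G'|$ and
$p^2\gamma_4\le\gamma_2$, this gives
\begin{equation}\label{key}
p\,\gamma_4\,G\le3\gamma_2|G'| .
\end{equation}

For $0<p<\pi$ define
\[
\beta(p)=\frac{pG(p)}{g(p)},\qquad B=\max_p\frac{\sigma(p)}{\beta(p)},
\]
where the maximum is over the momenta of the ring. The function $\beta$
increases, and $\beta(p)\gtrsim p/\cos^2(p/2)$. Also
$\beta(p')\lesssim\beta(p)$ whenever $p\le p'\le\min(3p,(p+\pi)/2)$.

Let $\delta\le q\le1$, and split the sum (\ref{Fg}) into three parts. For
$|p|>2$ the bracket is $\lesssim q^2\gamma_4(1)\le q^2G(q)$. By
(\ref{sumrule}), these terms give $\lesssim sq^2G(q)$. For $2q<|p|\le2$ the
bracket is $\lesssim q^2\gamma_4(|p|)$, and $\sigma\le B\beta$. By
(\ref{key}), these terms give
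\[
\lesssim\frac{Bq^2}{L}\sum_{p>q}|G'(p)|\lesssim Bq^2G(q).
\]
For $|p|\le2q$ we drop the negative term in the bracket. Thus
\begin{equation}\label{split}
F(q)\lesssim\frac1L\sum_{|p|\le2q}\sigma(p)g(p-q)+(B+s)q^2G(q).
\end{equation}
In the remaining sum $\sigma(p)\lesssim B\beta(q)$, and
\[
\frac1L\sum_{|p|\le3q}g(p)\le\frac{g(0)}L+\frac1\pi\int_0^{3q}g\,dp
\lesssim qG(q).
\]
Since $q\lesssim\beta(q)$, we arrive at
\begin{equation}\label{Fbound}
F(q)\lesssim(B+s)\,qG(q)\beta(q)=(B+s)\,g(q)\beta(q)^2 .
\end{equation}

The same bound holds for $1<q<\pi$. To see this, put $d=(\pi-q)/2$ and use
$F(q)\le L^{-1}\sum_p\sigma(p)g(p-q)$. Within distance $d$ of $q$ we have
$\sigma(p)\lesssim B\beta(q)$, while $L^{-1}\sum_pg(p)=K(0)\le2J(1)$. For
the other momenta,
\[
g(p-q)\le g(d)\lesssim J(1)/d^2\lesssim J(1)\beta(q),
\]
and we apply (\ref{sumrule}). Finally, $J(1)\le2qG(q)$, which gives
(\ref{Fbound}).

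Comparing (\ref{IR}) with (\ref{Fbound}), we get $B^2\lesssim B+s$. As
$s\ge1/4$, this implies $B\lesssim s$. Now take $q=\delta$ in
(\ref{split}). Only $p=\pm\delta,\pm2\delta$ contribute, and the sum over
$p$ is at most $2g(0)\sigma(\delta)+2g(\delta)\sigma(2\delta)$. Since
$g(\delta)\sigma(2\delta)\lesssim s\delta G(\delta)\lesssim s\bar J_L$, we
find
\[
F(\delta)\lesssim\bar J_L\,[\sigma(\delta)+s/L].
\]
On the other hand, the two inequalities (\ref{two}) add up to
\[
\Delta_L\,[\sigma(\delta)+s/L]\le(1+s)F(\delta).
\]
So $\Delta_L\lesssim s\bar J_L$. For $L<8$ this follows at once from
$\Delta_L\le2\|\tilde\HH_L\|$.

This is the second result:

{\it There is an absolute constant $c$ such that, for every half-integer
spin, every even length and every completely monotone exchange, the chain
(\ref{Ht}) obeys}
\begin{equation}\label{main}
\Delta_L\le\frac{c\,S(S+1)}{L}\sum_{r=1}^{L-1}J(r).
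\end{equation}
{\it Its spin gap is at least the mean exchange $\bar J_L$.}

The corresponding bound of \cite{hak} has $r^2J(r)$ in place of $J(r)$. For
$J(r)=1/r^\alpha$, which is of the form (\ref{cm}), we obtain
\[
\Delta_L\lesssim S(S+1)\,c_\alpha\times
\begin{cases}
1/L,&\alpha>1,\\
(\log L)/L,&\alpha=1,\\
1/L^\alpha,&0<\alpha<1,
\end{cases}
\]
with $c_\alpha$ depending only on $\alpha$. By (\ref{lower}), no trial
state with nonzero spin can improve these orders. The lowest singlet may
lie lower, as it does in a dimerized phase.

The choice $J(r)=\sum_{k\ge0}(r+kL)^{-2}$ is also completely monotone. It
gives $K(r)=((L/\pi)\sin(\pi r/L))^{-2}$, the Haldane-Shastry coupling
\cite{hs}, for which the estimate of \cite{hak} is inconclusive. Equation
(\ref{main}) shows that its gap is $O(1/L)$ for {\it every} half-integer
spin. For $S=1/2$ this is the order given by the exact solution, so the
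order of (\ref{main}) cannot be improved for the class as a whole.

Our conditions are sufficient, and some regularity of the exchange is used
in both results. For couplings with arbitrary signs we reach only
$\sum_rr^2J(r)^2<\infty$. Nonsummable couplings $\cos(kr)/r^\alpha$ with a
general wave vector $k$ are not covered, and neither are lattices of higher
dimension. It would be interesting to know whether $J(r)\to0$ alone
excludes a unique gapped ground state of the half-integer Heisenberg chain.

\begin{thebibliography}{99}

\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.)
{\bf 16}, 407 (1961).

\bibitem{al} I. Affleck and E. H. Lieb, Lett. Math. Phys. {\bf 12}, 57
(1986).

\bibitem{h83} F. D. M. Haldane, Phys. Rev. Lett. {\bf 50}, 1153 (1983).

\bibitem{tasaki} H. Tasaki, J. Stat. Phys. {\bf 170}, 653 (2018).

\bibitem{flux} M. Oshikawa, Phys. Rev. Lett. {\bf 84}, 1535 (2000);
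M. B. Hastings, Phys. Rev. B {\bf 69}, 104431 (2004).

\bibitem{pbp95} J. R. Parreira, O. Bolina, and J. F. Perez, preprint
mp\_arc 96-252.

\bibitem{hak} T. Hakobyan, arXiv:cond-mat/0205408; J. Phys. A {\bf 36},
L599 (2003).

\bibitem{ma} R. Ma, Phys. Rev. B {\bf 110}, 104412 (2024).

\bibitem{lyzz} R. Liu, J. Yi, S. Zhou, and L. Zou, arXiv:2405.14929.

\bibitem{zl} Y.-N. Zhou and X. Li, arXiv:2406.08948.

\bibitem{lms} P. Liu, Y. Ma, and X.-Q. Sun, arXiv:2612.44798.

\bibitem{note_ma} The condition $\alpha>0$ in \cite{ma} refers to couplings
between local {\it singlet} operators, on which the twist acts almost
trivially. It does not apply to the exchange $\vec S_x\cdot\vec S_y$.

\bibitem{yjy} E. Yusuf, A. Joshi, and K. Yang, Phys. Rev. B {\bf 69},
144412 (2004).

\bibitem{feynman} R. P. Feynman, Phys. Rev. {\bf 94}, 262 (1954).

\bibitem{note_tri} This representation of quasi-convex sequences is
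classical; see A. Zygmund, {\it Trigonometric Series} (Cambridge University
Press, 1959). Triangular couplings have been used to construct exact dimer
ground states; see B. Kumar, Phys. Rev. B {\bf 66}, 024406 (2002), and
J. Wardyn and M. Panfil, arXiv:2607.01081.

\bibitem{note_agl} Translated local twists are compared in this way in
\cite{tasaki,lms}. The principle that bounded block fluctuations force
periodic order is due to M. Aizenman, S. Goldstein, and J. L. Lebowitz,
J. Stat. Phys. {\bf 103}, 601 (2001).

\bibitem{lm} W. Marshall, Proc. R. Soc. A {\bf 232}, 48 (1955); E. Lieb and
D. Mattis, J. Math. Phys. {\bf 3}, 749 (1962).

\bibitem{dls} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys.
{\bf 18}, 335 (1978).

\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun.
Math. Phys. {\bf 62}, 1 (1978).

\bibitem{pbp97} J. R. Parreira, O. Bolina, and J. F. Perez, J. Phys. A
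{\bf 30}, 1095 (1997).

\bibitem{kls} T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys.
{\bf 53}, 1019 (1988).

\bibitem{hs} F. D. M. Haldane, Phys. Rev. Lett. {\bf 60}, 635 (1988);
B. S. Shastry, {\it ibid.} {\bf 60}, 639 (1988).

\end{thebibliography}
\end{document}
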